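\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Definition,style=definition]{definition}

\newcommand{\poly}{\operatorname{poly}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\init}{\mathrm{init}}
\newcommand{\given}{\,|\,}
\newcommand{\va}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\xPhi}{\widehat{\Phi}}

\title{{\bf Value Sets without Iteration}: Computing Optimal Correlated Equilibria in Stochastic Games by One Linear Program}
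\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gan and Majumdar showed that an $(\epsilon,\delta)$-optimal correlated equilibrium of an infinite-horizon stochastic game, with $n$ agents and discount factor $\gamma$, can be computed in time polynomial in the size of the game and $1/(\epsilon\delta(1-\gamma))^{n+1}$.
Their algorithm iterates a map on sets of values until it reaches a fixed point, and then solves another linear program at every step of play.
We give a simpler proof of the same theorem, in which one linear program is solved once.

The program places a mass between $0$ and $1$ on each pair of a state and a discretized value, and maximizes the total mass.
A scaling argument shows that the optimal masses are integral and that their support spans the required fixed point.
The other variables of the same solution define the equilibrium, which is evaluated on a history by multiplying matrices.
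\end{abstract}

\section{Introduction}

\begin{quote}
{\em But I have promises to keep,\\
And miles to go before I sleep}

\hfill--- Robert Frost, Stopping by Woods on a Snowy Evening
\end{quote}

\noindent
In a stochastic game \citep{shapley}, several players jointly steer a random state and collect rewards along the way.
Suppose that one of them, the {\em principal}, privately recommends an action to each of the others, the {\em agents}, at every step.
Her policy is a {\em correlated equilibrium} (CE) if no agent ever gains by disobeying.
She would like to find the CE that is best for herself.

Such a CE generally depends on the history, because obedience today is paid for with promises about the future.
When the horizon is infinite, each promise has to be backed by further promises, and there is no last step from which to reason backward.
\citet{gm} resolve this circularity by {\em value-set iteration}.
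They start with all conceivable promises and repeatedly discard those that the remaining ones cannot back.
Their main theorem is that, for a constant number of agents, this gives in polynomial time a policy that violates the incentive constraints by at most $\delta$ and is within $\epsilon$ of the best exact CE.

A Markov decision process can be solved either by value iteration or by a single linear program (LP) \citep{depenoux}.
We show that value-set iteration also has an LP counterpart, and that the LP is easier to analyze.

\subsection{Our Results}

We prove the main theorem of \citet[Section~4.4]{gm}, stated here as Theorem~\ref{thm:main}.
We obtain both of its assertions, the computation of a fixed point and the computation of a policy, with the same parameters.

\paragraph{One Linear Program}
Give each state--promise pair $q$ a mass $m_q\in[0,1]$, and let $z$ be a weight with which one pair passes a promise on to another pair $q'$.
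The circular requirement, that only backed promises may be passed on, becomes the linear constraint $z\le m_{q'}$.
This relaxation is exact.
The constraints internal to a pair are homogeneous, so any pair of positive mass can be scaled up to mass $1$.
Maximizing the total mass therefore finds all backed promises at once.

\paragraph{A Policy by Averaging}
The LP solution prescribes recommendations and lotteries over next promises.
Our policy keeps a distribution over promises and averages these prescriptions.
The constraints are linear, so they survive averaging, and two inequalities of the form $D\le\xi+\gamma D$ give the error bounds.

\medskip

Several parts of the original proof are thereby removed.
There is no sequence of sets to analyze, and we do not need the equilibrium value sets to be convex, closed, or a greatest fixed point.
The comparison with subsidized and truncated games disappears.
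No LP is solved during play, so the second grid that controlled bit lengths is also unnecessary.
We rely on two outside facts, both used in the original proof as well: an optimal solution of a feasible and bounded rational LP can be computed in polynomial time \citep{khachiyan}, and every finite one-shot game has a CE \citep{aumann,hs}.
The inapproximability results of Gan and Majumdar and their extension to turn-based games are separate theorems, which we do not revisit.

\subsection{Related Work}

\paragraph{Promised Values}
Promised values as a state variable appear in \citet{ss}, and self-generating sets are due to \citet{aps}.
\citet{pt} made recursive contracting problems linear by using lotteries over a finite grid of promises, and we use the same device.
In finite-horizon persuasion, \citet{bcmm} show that approximately kept promises and one-step incentive constraints imply approximate obedience.
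The estimates in our Lemma~\ref{lmm:policy} are a discounted form of that standard argument.

\paragraph{Value-Set Iteration}
\citet{mg} introduced set-valued dynamic programming for CEs of stochastic games, and \citet{mi} and \citet{mniw} developed approximate versions.
For repeated games, \citet{bc} eliminate hypercubes of values and extract finite automata from the survivors.
The closest work is \citet{gm}, from which we take the model, the grid spacing, and the update map.
A single block of our LP, with its mass set to $1$, is essentially their membership test, whose linearization they credit to earlier work including \citet{mniw}.
Recently, \citet{adfgsz} combined a grid of payoffs with LPs to compute normal-form CEs in finite-horizon games, which is a different problem.

\paragraph{Maximal Supports and Hidden Randomness}
Finding a point of maximal support in a polyhedral cone with one LP is a known use of scaling; see \citet{frt}.
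Removing a player's hidden randomness by conditioning on the history goes back to \citet{kuhn}.
Our contribution is to link the one-step programs so that these two ideas replace the iteration and the step-by-step reconstruction of the policy.
We are not aware of an earlier single-LP formulation of this problem.

\section{Preliminaries}

The players are a principal, numbered $0$, and agents $1,\dots,n$.
There is a finite state set $S$ with initial state $s_\init$, a finite action set $A$, and a discount factor $\gamma\in[0,1)$.
Playing $\bb\in\bfA\coloneqq A^{n+1}$ at state $s$ yields the reward vector $\rr(s,\bb)\in[-\frac{1-\gamma}{2},\frac{1-\gamma}{2}]^{n+1}$ and leads to state $s'$ with probability $p(s'\given s,\bb)$.
Discounted sums of rewards thus lie in $[-\frac12,\frac12]$, so we take the tolerances $\epsilon,\delta$ in $(0,1]$.
Set
\[
\xi\coloneqq(1-\gamma)\min\{\epsilon,\delta/2\}\;\le\;(1-\gamma)/2 .
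\]
All input numbers are rational, and $\poly(\cdot)$ includes polynomial dependence on their bit length.
We write $\|\cdot\|$ for the maximum norm, and $\va\oplus_i d$ for $\va$ with its $i$-th entry replaced by $d$.

\subsection{Policies and Correlated Equilibria}

A {\em history} $h=(\sigma;s)$ consists of a current state $s$ and a sequence $\sigma$ of $|\sigma|\ge0$ past steps.
Each past step is an arbitrary element of $S\times\bfA^2$, recording a state, a recommended joint action $\va$, and a played joint action $\bb$.
We write $(h,\va,\bb;s')$ for $h$ extended by one step.
A {\em policy} $\pi$ assigns to every history a distribution $\pi(h)=\pi(\cdot\given h)\in\Delta(\bfA)$ of recommendations.
Agent $i$ sees the history and the $i$-th entry $c$ of the current recommendation.
A {\em deviation plan} $\rho$ of this agent specifies the action $\rho(h,c)$ that is then played.

For a table of {\em onward values} $\ww:\bfA^2\times S\to\mathbb{R}^{n+1}$, let
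\begin{equation}\label{eq:Q}
Q^{\ww}(s,\va,\bb)\coloneqq\rr(s,\bb)+\gamma\sum_{s'}p(s'\given s,\bb)\,\ww(\va,\bb;s').
\end{equation}
For a function $\uu$ on histories and $h=(\sigma;s)$, let $Q^{\uu}(h,\va,\bb)$ be the same expression with $\ww=\uu(h,\cdot)$.

Let $V^{\pi,\rho}(h)$ be the vector of expected discounted rewards from $h$ onward, when agent $i$ follows $\rho$ and all other players obey $\pi$.
Let $V^\pi(h)$ be this vector when everyone obeys.
We abbreviate $Q^{V^{\pi,\rho}}$ and $Q^{V^\pi}$ to $Q^{\pi,\rho}$ and $Q^\pi$.
Conditioning on the first step gives
\begin{equation}\label{eq:V}
V^{\pi}(h)=\sum_{\va}\pi(\va\given h)\,Q^{\pi}(h,\va,\va),
\qquad
V^{\pi,\rho}(h)=\sum_{\va}\pi(\va\given h)\,Q^{\pi,\rho}\big(h,\va,\va\oplus_i\rho(h,a_i)\big).
\end{equation}

\begin{definition}[$\delta$-CE]
A policy $\pi$ is a {\em $\delta$-CE} if, for every history $h$, agent $i$, action $c$, and deviation plan $\rho$ of agent $i$,
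\begin{equation}\label{eq:CE}
\sum_{\va:\,a_i=c}\pi(\va\given h)\Big(Q_i^{\pi,\rho}\big(h,\va,\va\oplus_i\rho(h,c)\big)-Q_i^{\pi}(h,\va,\va)\Big)\le\delta .
\end{equation}
A {\em CE} is a $0$-CE.
The {\em inducible value set} of $s$ is $\calV^\star(s)\coloneqq\{V^\pi(\varnothing;s):\pi\text{ is a CE}\}$.
\end{definition}

\begin{definition}[$(\epsilon,\delta)$-optimal CE]
A $\delta$-CE $\pi$ is {\em $(\epsilon,\delta)$-optimal} if $V_0^\pi(\varnothing;s_\init)\ge V_0^{\pi'}(\varnothing;s_\init)-\epsilon$ for every CE $\pi'$.
\end{definition}

\section{A Single Linear Program for Optimal CEs}\label{sc:main}

We first express the problem in terms of a finite set of promises, then find that set by an LP, and finally read off a policy.
The three lemmas of this section are proved in Appendix~\ref{sc:proofs}.

\subsection{Self-Generating Sets}

A pair $(x,\ww)$, with $x\in\Delta(\bfA)$, {\em generates} a vector $\vv$ at state $s$ if obedience is optimal for one step and the promise $\vv$ is kept up to $\xi$:
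\begin{gather}
\sum_{\va:\,a_i=c}x(\va)\Big(Q_i^{\ww}(s,\va,\va\oplus_i d)-Q_i^{\ww}(s,\va,\va)\Big)\le0
\quad\text{for all agents $i$ and all $c,d\in A$},\label{eq:ic}\\
\Big\|\sum_{\va}x(\va)\,Q^{\ww}(s,\va,\va)-\vv\Big\|\le\xi .\label{eq:keep}
\end{gather}
A family $\calV=(\calV(s))_{s\in S}$ of subsets of $\mathbb{R}^{n+1}$ {\em generates} $\vv$ at $s$ if some such pair has $\ww(\va,\bb;s')\in\calV(s')$ for all $\va,\bb,s'$.
In this terminology, the update map of \citet{gm} is
\[
\xPhi(\calV)(s)\coloneqq\conv\big\{\vg\in\xi\mathbb{Z}^{n+1}:\calV\text{ generates }\vg\text{ at }s\big\}.
\]

We work with the finite grid $G\coloneqq\xi\mathbb{Z}^{n+1}\cap[-1,1]^{n+1}$.
Generation never leaves this box: if $\ww$ takes values in $[-1,1]^{n+1}$, then \eqref{eq:keep} implies
\begin{equation}\label{eq:box}
\|\vv\|\le(1-\gamma)/2+\gamma+\xi\le1 .
\end{equation}
For $U\subseteq S\times G$, put $U(s)\coloneqq\{\vg:(s,\vg)\in U\}$ and $\conv U\coloneqq(\conv U(s))_{s\in S}$.
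Inclusions between families are understood state by state.

\begin{definition}[Self-generating set]
A set $U\subseteq S\times G$ is {\em self-generating} if $\conv U$ generates $\vg$ at $s$ for every $(s,\vg)\in U$.
\end{definition}

Every equilibrium value is an average of the corners of its grid cell.
Collecting these corners gives the main part of the first lemma.

\begin{restatable}{lemma}{lmmcover}\label{lmm:cover}
There is a self-generating set $U$ such that $\conv U\supseteq\calV^\star$ and $U(s)\neq\varnothing$ for all $s$.
\end{restatable}

\subsection{The Linear Program}

Each {\em node} $q=(s,\vg)\in S\times G$ has a {\em block} of nonnegative variables:
\begin{itemize}
\item a mass $m_q$;
\item for each $\va$, the weight $x_q(\va)$ of recommending $\va$;
\item for each $\va,\bb$ and node $(s',\vg')$, the weight $z_q(\va,\bb;s',\vg')$ of recommending $\va$ and then, in case $\bb$ is played and $s'$ is reached, promising $\vg'$.
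\end{itemize}
The grid points are constants, so the following vector is linear in these variables:
\[
F_q(\va,\bb)\coloneqq x_q(\va)\,\rr(s,\bb)+\gamma\sum_{s',\vg'}p(s'\given s,\bb)\,z_q(\va,\bb;s',\vg')\,\vg' .
\]
The LP is to {\bf maximize $\sum_q m_q$} subject to $m_q\le1$ and
\begin{gather}
\sum_{\va}x_q(\va)=m_q,\qquad\sum_{\vg'}z_q(\va,\bb;s',\vg')=x_q(\va),\tag{L1}\label{L1}\\
\sum_{\va:\,a_i=c}\big(F_q(\va,\va\oplus_i d)-F_q(\va,\va)\big)_i\le0,\tag{L2}\label{L2}\\
\Big\|\sum_{\va}F_q(\va,\va)-m_q\,\vg\Big\|\le\xi\,m_q,\tag{L3}\label{L3}\\
z_q(\va,\bb;q')\le m_{q'},\tag{L4}\label{L4}
\end{gather}
for all nodes $q=(s,\vg)$ and $q'$, all agents $i$, and all $\va,\bb,s',c,d$.
Here \eqref{L3} stands for $2(n+1)$ linear inequalities.
The zero vector is feasible and all variables are at most $1$, so an optimal solution exists.

Only \eqref{L4} links different blocks.
Once all masses are $0$ or $1$, it just forbids passing promises to nodes of mass $0$.
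Scaling every nonzero block up to mass $1$ therefore preserves feasibility, which leads to the key lemma.

\begin{restatable}{lemma}{lmmlp}\label{lmm:lp}
In every optimal solution, $m$ is the indicator vector of a self-generating set $W$ that contains all self-generating sets.
\end{restatable}

\begin{corollary}\label{crl:fixed}
Every $W(s)$ is nonempty, and $\calV\coloneqq\conv W$ satisfies $\calV\supseteq\calV^\star$ and $\calV=\xPhi(\calV)$.
\end{corollary}

\begin{proof}
The first two claims follow from Lemmas~\ref{lmm:cover} and~\ref{lmm:lp}.
Since $W$ is self-generating, $\calV$ generates every point of $W(s)$ at $s$.
Conversely, suppose that $\calV$ generates $\vg\in\xi\mathbb{Z}^{n+1}$ at $s$.
Then $\vg\in G$ by \eqref{eq:box}, and $W\cup\{(s,\vg)\}$ is self-generating, so $\vg\in W(s)$.
\end{proof}

\subsection{From the Solution to an \texorpdfstring{$(\epsilon,\delta)$}{(epsilon, delta)}-Optimal CE}

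Fix an optimal solution.
For each state $s$, let $\vg_s$ be a point of $W(s)$ with the largest $0$-th coordinate.
One can picture the principal as holding a secret promise, recommending according to $x$, and drawing her next promise according to $z$.
A policy must depend on the history alone, so we track the conditional distribution of that promise.

Formally, we define $\mu_h\in\Delta(W(s))$ and $\pi(h)$ for every history $h=(\sigma;s)$, by induction on $|\sigma|$.
Let $\mu_{(\varnothing;s)}$ be the point mass on $\vg_s$, and let
\begin{align}
\pi(\va\given h)&=\sum_{\vg}\mu_h(\vg)\,x_{(s,\vg)}(\va),\label{eq:pi}\\
\pi(\va\given h)\cdot\mu_{(h,\va,\bb;s')}(\vg')&=\sum_{\vg}\mu_h(\vg)\,z_{(s,\vg)}(\va,\bb;s',\vg').\label{eq:mu}
\end{align}
Nodes in $W$ have mass $1$, so $\pi(h)$ is a distribution by \eqref{L1}.
The right side of \eqref{eq:mu} sums over $\vg'$ to $\pi(\va\given h)$ by \eqref{L1}, and vanishes for $\vg'\notin W(s')$ by \eqref{L4}.
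Hence \eqref{eq:mu} defines a distribution on $W(s')$ when $\pi(\va\given h)>0$.
When $\pi(\va\given h)=0$, we take the point mass on $\vg_{s'}$, and \eqref{eq:mu} still holds because both sides are zero.

Let $\uu(h)\coloneqq\sum_{\vg}\mu_h(\vg)\,\vg$ be the mean promise.
It is kept up to an error of $\xi$ per step, and discounting bounds the total error by $\xi/(1-\gamma)$.

\begin{restatable}{lemma}{lmmpolicy}\label{lmm:policy}
The policy $\pi$ is a $\delta$-CE, and $\|V^\pi(h)-\uu(h)\|\le\epsilon$ for every history $h$.
\end{restatable}

\begin{theorem}[\citealp{gm}]\label{thm:main}
A family $\calV$ with $\calV=\xPhi(\calV)$ and $\calV\supseteq\calV^\star$ is computable in time $\poly(|S|,|\bfA|,(1/\xi)^{n+1})$.
Moreover, there is an $(\epsilon,\delta)$-optimal CE $\pi$ such that $\pi(\sigma;s)$ is computable, for every history $(\sigma;s)$, in time $\poly(|S|,|\bfA|,(1/\xi)^{n+1},|\sigma|)$.
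\end{theorem}

\begin{proof}
Solve the LP with a fixed deterministic polynomial-time algorithm, and take $\calV$ and $\pi$ as above.
Corollary~\ref{crl:fixed} gives the properties of $\calV$, and $\pi$ is a $\delta$-CE by Lemma~\ref{lmm:policy}.
For every CE $\pi'$, the vector $V^{\pi'}(\varnothing;s_\init)$ lies in $\conv W(s_\init)$.
The choice of $\vg_{s_\init}$ and Lemma~\ref{lmm:policy} then give
\[
V_0^{\pi'}(\varnothing;s_\init)\le u_0(\varnothing;s_\init)\le V_0^{\pi}(\varnothing;s_\init)+\epsilon .
\]

It remains to bound the time.
The LP has $\poly(n,|S|,|\bfA|,|G|)$ variables and constraints.
Since $\xi\le1/2$, we have $n\le|G|\le(2/\xi+1)^{n+1}\le(1/\xi)^{3(n+1)}$, which gives the first bound.
Let $K$ be the product of the denominators in the computed solution; it has polynomially many bits.
Represent $\mu_h$ by a nonnegative integer vector proportional to it, starting from a unit vector.
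Each step of \eqref{eq:mu} multiplies this vector by the integer matrix $\big(Kz_{(s,\vg)}(\va,\bb;s',\vg')\big)_{\vg,\vg'}$, and resets it to a unit vector if the product is zero.
The matrix has row sums at most $K$, so the entries never exceed $K^{|\sigma|}$.
Normalizing at the end and applying \eqref{eq:pi} gives $\pi(\sigma;s)$ exactly, within the second bound.
\end{proof}

\section{Conclusion and Discussions}

One LP yields both a fixed point of the update map and an $(\epsilon,\delta)$-optimal CE.
The same solution also serves other objectives.
The proof of Lemma~\ref{lmm:policy} works for any initial distribution on $W(s)$, so starting from a distribution with mean $\vv$ induces any chosen $\vv\in\calV(s)$ up to $\epsilon$.

The gain is in simplicity, and we claim no improvement in running time.
The LP has a block for every state and grid point, so its size is exponential in $n$.
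It does not settle the question of \citet{gm} of whether some approximate CE of a succinctly represented game can be found in time polynomial in $n$.

\begin{thebibliography}{99}
\small

\bibitem[Abreu et~al.(1990)]{aps}
D.~Abreu, D.~Pearce, and E.~Stacchetti.
Toward a theory of discounted repeated games with imperfect monitoring.
{\em Econometrica}, 58(5), 1990.

\bibitem[Anagnostides et~al.(2026)]{adfgsz}
I.~Anagnostides, C.~Daskalakis, G.~Farina, N.~Golowich, T.~Sandholm, and B.~H. Zhang.
Normal-form correlation in Markov games.
arXiv:2610.03621, 2026.

\bibitem[Aumann(1974)]{aumann}
R.~J. Aumann.
Subjectivity and correlation in randomized strategies.
{\em Journal of Mathematical Economics}, 1(1), 1974.

\bibitem[Bernasconi et~al.(2023)]{bcmm}
M.~Bernasconi, M.~Castiglioni, A.~Marchesi, and M.~Mutti.
Persuading farsighted receivers in MDPs: the power of honesty.
arXiv:2306.12221, 2023.

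\bibitem[Burkov and Chaib-draa(2010)]{bc}
A.~Burkov and B.~Chaib-draa.
An approximate subgame-perfect equilibrium computation technique for repeated games.
arXiv:1002.1718, 2010.

\bibitem[d'Epenoux(1963)]{depenoux}
F.~d'Epenoux.
A probabilistic production and inventory problem.
{\em Management Science}, 10(1), 1963.

\bibitem[Freund et~al.(1985)]{frt}
R.~M. Freund, R.~Roundy, and M.~J. Todd.
Identifying the set of always-active constraints in a system of linear inequalities by a single linear program.
Working paper, MIT Sloan School of Management, 1985.

\bibitem[Gan and Majumdar(2025)]{gm}
J.~Gan and R.~Majumdar.
Value-set iteration: computing optimal correlated equilibria in infinite-horizon multi-player stochastic games.
arXiv:2506.07186, 2025.

\bibitem[Hart and Schmeidler(1989)]{hs}
S.~Hart and D.~Schmeidler.
Existence of correlated equilibria.
{\em Mathematics of Operations Research}, 14(1), 1989.

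\bibitem[Khachiyan(1979)]{khachiyan}
L.~G. Khachiyan.
A polynomial algorithm in linear programming.
{\em Soviet Mathematics Doklady}, 20, 1979.

\bibitem[Kuhn(1953)]{kuhn}
H.~W. Kuhn.
Extensive games and the problem of information.
In {\em Contributions to the Theory of Games II}. Princeton University Press, 1953.

\bibitem[MacDermed and Isbell(2009)]{mi}
L.~MacDermed and C.~Isbell.
Solving stochastic games.
In {\em Advances in Neural Information Processing Systems}, 2009.

\bibitem[MacDermed et~al.(2011)]{mniw}
L.~MacDermed, K.~Narayan, C.~Isbell, and L.~Weiss.
Quick polytope approximation of all correlated equilibria in stochastic games.
In {\em Proceedings of AAAI}, 2011.

\bibitem[Murray and Gordon(2007)]{mg}
C.~Murray and G.~Gordon.
Finding correlated equilibria in general sum stochastic games.
Technical report, Carnegie Mellon University, 2007.

\bibitem[Phelan and Townsend(1991)]{pt}
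C.~Phelan and R.~M. Townsend.
Computing multi-period, information-constrained optima.
{\em Review of Economic Studies}, 58(5), 1991.

\bibitem[Shapley(1953)]{shapley}
L.~S. Shapley.
Stochastic games.
{\em Proceedings of the National Academy of Sciences}, 39(10), 1953.

\bibitem[Spear and Srivastava(1987)]{ss}
S.~E. Spear and S.~Srivastava.
On repeated moral hazard with discounting.
{\em Review of Economic Studies}, 54(4), 1987.

\end{thebibliography}

\appendix

\section{Omitted Proofs}\label{sc:proofs}

\lmmcover*

\begin{proof}[Proof of Lemma~\ref{lmm:cover}]
A union of self-generating sets is self-generating, so we may obtain the two properties separately.

{\em Containment.}
Let $U(s)$ consist of the points of $\xi\mathbb{Z}^{n+1}$ within distance $\xi$ of $V^\pi(h)$, for some CE $\pi$ and some history $h$ ending in $s$.
These points lie in $G$ because $\frac12+\xi\le1$.
Each such $V^\pi(h)$ is a convex combination of the corners of a grid cell containing it, so it lies in $\conv U(s)$.
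In particular, $\conv U\supseteq\calV^\star$.

Now let $\vg\in U(s)$ be within $\xi$ of $V^\pi(h)$, and take $x=\pi(h)$ and $\ww=V^\pi(h,\cdot)$.
We have just seen that $\ww(\va,\bb;s')\in\conv U(s')$.
Condition \eqref{eq:keep} follows from \eqref{eq:V}.
For \eqref{eq:ic}, let $\rho$ play $d$ at $(h,c)$ and obey everywhere else.
Then $V^{\pi,\rho}=V^\pi$ on all histories longer than $h$, so \eqref{eq:CE} with $\delta=0$ is exactly \eqref{eq:ic}.
Thus $U$ is self-generating.

{\em Nonemptiness.}
Given $f\in G^S$, set $\ww(\va,\bb;s')=f(s')$.
At each state $s$, the payoffs $Q^\ww(s,\va,\bb)$ depend only on $\bb$ and so form a one-shot game.
A CE $x$ of that game satisfies \eqref{eq:ic}.
Rounding its value gives a grid point $(Tf)(s)$ that $(x,\ww)$ generates at $s$, and this point lies in $G$ by \eqref{eq:box}.
The resulting map $T$ from the finite set $G^S$ to itself has a cycle $C$.
Every member of $C$ is the image of a member of $C$, so $\{(s,f(s)):s\in S,\,f\in C\}$ is self-generating.
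It contains a node for every state.
\end{proof}

\lmmlp*

\begin{proof}[Proof of Lemma~\ref{lmm:lp}]
We first check that {\em $U$ is self-generating if and only if some feasible solution has $m=\mathbf{1}_U$.}
Let $m=\mathbf{1}_U$.
By \eqref{L1}, blocks outside $U$ must be zero, and zero blocks satisfy their constraints.
For $q=(s,\vg)\in U$, constraint \eqref{L1} says that $x_q\in\Delta(\bfA)$ and
\[
z_q(\va,\bb;s',\cdot)=x_q(\va)\,\lambda_{\va,\bb,s'}(\cdot)
\quad\text{for some lotteries }\lambda_{\va,\bb,s'}\in\Delta(G).
\]
Constraint \eqref{L4} says that each $\lambda_{\va,\bb,s'}$ can be taken to have support in $U(s')$.
(If $x_q(\va)=0$, reuse the lotteries of a recommendation with positive weight.)
The means $\ww(\va,\bb;s')$ of such lotteries range over exactly $\conv U(s')$.
Finally, $F_q(\va,\bb)=x_q(\va)\,Q^\ww(s,\va,\bb)$, so \eqref{L2} and \eqref{L3} say that $(x_q,\ww)$ generates $\vg$ at $s$.
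This proves the equivalence.

Now take an optimal solution, with masses $m$, and let $W=\{q:m_q>0\}$.
Let $U$ be any self-generating set, possibly empty, and add to the optimal solution a feasible solution with masses $\mathbf{1}_U$.
The sum satisfies the homogeneous linear constraints \eqref{L1}--\eqref{L4}, and its nonzero blocks are those in $W\cup U$.
Divide each of these blocks by its mass.
This preserves \eqref{L1}--\eqref{L3}, each of which involves a single block.
It also preserves \eqref{L4}.
Indeed, if $q'\notin W\cup U$, both sides remain $0$; otherwise the right side is now $1$, and the left side is at most $1$ by \eqref{L1}.

We have obtained a feasible solution with objective value
\[
|W\cup U|\;\ge\;|W|\;\ge\;\sum_q m_q .
\]
By optimality, both inequalities are equalities.
Hence $U\subseteq W$ and $m=\mathbf{1}_W$, and $W$ is self-generating by the equivalence above.
\end{proof}

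\lmmpolicy*

\begin{proof}[Proof of Lemma~\ref{lmm:policy}]
For every history $h=(\sigma;s)$, equations \eqref{eq:pi} and \eqref{eq:mu} give
\[
\sum_{\vg}\mu_h(\vg)\,F_{(s,\vg)}(\va,\bb)=\pi(\va\given h)\,Q^{\uu}(h,\va,\bb).
\]
Averaging \eqref{L2} and \eqref{L3} over $\vg\sim\mu_h$, where all masses are $1$, therefore shows that \eqref{eq:ic} and \eqref{eq:keep} hold with $x=\pi(h)$, $\ww=\uu(h,\cdot)$, and $\vv=\uu(h)$.

Put $\eta=\xi/(1-\gamma)=\min\{\epsilon,\delta/2\}$.
Fix an agent $i$ and a deviation plan $\rho$, and consider the finite quantities
\[
D=\sup_h\|V^\pi(h)-\uu(h)\|,
\qquad
D'=\sup_h\big(V_i^{\pi,\rho}(h)-u_i(h)\big).
\]
By \eqref{eq:Q}, we have $\|Q^\pi-Q^\uu\|\le\gamma D$ and $Q_i^{\pi,\rho}\le Q_i^\uu+\gamma D'$ at all arguments.
Hence \eqref{eq:V} and \eqref{eq:keep} give $D\le\xi+\gamma D$, that is, $D\le\eta\le\epsilon$.
Similarly, applying \eqref{eq:V}, then \eqref{eq:ic} with $d=\rho(h,c)$ summed over $c$, and then \eqref{eq:keep},
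\begin{align*}
V_i^{\pi,\rho}(h)
&\le\sum_{\va}\pi(\va\given h)\,Q_i^{\uu}\big(h,\va,\va\oplus_i\rho(h,a_i)\big)+\gamma D'\\
&\le\sum_{\va}\pi(\va\given h)\,Q_i^{\uu}(h,\va,\va)+\gamma D'
\;\le\;u_i(h)+\xi+\gamma D' .
\end{align*}
So $D'\le\xi+\gamma D'$, that is, $D'\le\eta$.

It follows that $Q_i^{\pi,\rho}\le Q_i^\uu+\gamma\eta$ and $Q_i^{\pi}\ge Q_i^\uu-\gamma\eta$.
The left side of \eqref{eq:CE} thus exceeds the left side of \eqref{eq:ic}, taken with $d=\rho(h,c)$, by at most $2\gamma\eta\le\delta$.
Since the left side of \eqref{eq:ic} is nonpositive, $\pi$ is a $\delta$-CE.
\end{proof}

\end{document}
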